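\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newcommand{\agents}{\mathcal{N}}
\newcommand{\goods}{\mathcal{G}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Optimal Approximation of Submodular Nash Social Welfare\\ with Large and Small Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Nash social welfare for agents with monotone submodular valuations, given by value oracles. It is \textsf{NP}-hard to guarantee more than a $1-1/e$ fraction of the optimum, and the best published algorithm guarantees about $1/3.56$. We give a polynomial-time algorithm that, on every instance, obtains a $1-1/e-\eps$ fraction of the Nash social welfare of every \emph{polarized} allocation. In such an allocation, each bundle either contains a good worth three quarters of the bundle, or loses little value when a few goods are deleted. The number of agents is arbitrary, and a good may be large for one agent and small for another. The constant $1-1/e$ is optimal for this benchmark.

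For additive valuations, a variant has approximation factor $1.23$ against allocations whose bundles are single goods or consist of small goods. Bundles made of a few comparable goods are not covered, and the threshold of the general problem remains open.
\end{abstract}

\section{Introduction}

The Nash social welfare (NSW) is a standard way to trade off fairness and efficiency when indivisible goods are divided. For additive valuations its maximizers are Pareto-optimal and envy-free up to one good~\cite{CKMPSW}. They are also hard to compute. Akrami et al.~\cite{Akrami21,Akrami22} located the boundary of tractability when every good has one of two values. For richer valuations, the basic question is the best approximation factor achievable in polynomial time.

Formally, there is a set $\agents$ of $n$ agents and a set $\goods$ of $m$ goods. Agent $i$ has a monotone submodular valuation $v_i$. We look for disjoint bundles $A=(A_1,\dots,A_n)$ that maximize
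\[
\NSW(A)=\Big(\prod_{i\in\agents}v_i(A_i)\Big)^{1/n}.
\]
For the \emph{sum} of the valuations, the optimal factor is $e/(e-1)\approx1.582$~\cite{Vondrak,KLMM}. The lower bound carries over to NSW~\cite{GKK}, but the best published upper bound is $3.56+\eps$~\cite{Bei}. The factor $e/(e-1)$ is known to be achievable for constantly many agents~\cite{GKK} and when all goods are small, see~\cite{CKMV}. Neither case involves the difficulty that is typical of NSW: many agents compete for very valuable goods, and those who lose must be compensated with small ones.

\paragraph{Contribution and Results.}
We determine the approximation threshold in the presence of this difficulty. Let $t_i(S)=\max_{j\in S}v_i(\{j\})$, with $t_i(\emptyset)=0$.

\begin{definition}
A bundle $S$ is \emph{peaked} for agent $i$ if $t_i(S)\ge\frac34v_i(S)$. It is \emph{$\delta$-robust} for $i$ if $v_i(S\setminus Y)\ge(1-\delta|Y|)\,v_i(S)$ for all $Y\subseteq S$. An allocation is \emph{$\delta$-polarized} if each bundle is peaked or $\delta$-robust for its owner.
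\end{definition}

By subadditivity, $S$ is $\delta$-robust whenever $t_i(S)\le\delta v_i(S)$. Our main result (Theorem~\ref{thm:main}) is an algorithm that returns an allocation $A$ with
\[
\NSW(A)\ge(1-1/e-\eps)\,\NSW(O)\qquad\text{for every $\delta$-polarized allocation }O,
\]
where $\delta=\Theta(\eps^3/\log(1/\eps))$. Nothing is assumed about the instance, and the algorithm is not told which goods are large or which agents should get them. The guarantee survives if $o(n)$ bundles of $O$ are arbitrary. Theorem~\ref{thm:hard} shows that the constant is optimal. For additive valuations we obtain the factor $1.23$ against a similar benchmark (Theorem~\ref{thm:add}), whereas the best published general factor is about $1.445$.

This falls short of an $e/(e-1)$-approximation for all instances. We do not handle an optimum in which a constant fraction of the bundles is neither peaked nor robust, as happens in the hardness constructions of~\cite{Akrami21}. Our result does show that any stronger lower bound must rely on such bundles.

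The proof has two main ingredients. The first (Proposition~\ref{prop:certificate}) bounds the submodular value of a random bundle by a \emph{separable} function of the rates at which the goods are sampled. This reduces the analysis to a single good. The second (Proposition~\ref{prop:share}) is a rule for sharing that good. It passes capacity from agents who won a large good to agents who did not, and each agent's expected logarithmic loss is at most $\log\frac{e}{e-1}$.

\subsection{Related Work}

For additive valuations, Cole and Gkatzelis~\cite{CG} gave the first constant factor. It was lowered to $e^{1/e}$ in~\cite{BKV} and recently by a further tiny constant~\cite{Vis1}. The published lower bounds are $\sqrt{8/7}$~\cite{GHM} and, under the Unique Games Conjecture, about $1.076$~\cite{Vis2}. For submodular valuations, the factor went from $380$~\cite{LV} to $4+\eps$~\cite{GHLVV} and $3.56+\eps$~\cite{Bei}. The last algorithm also handles weighted agents. Its analysis pays the factor $e/(e-1)$ twice, once to solve a configuration LP and once to round it.

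We use several known tools. Setting aside an optimal matching and rematching it later is due to~\cite{GKK,GHV,LV,GHLVV}, and our Lemma~\ref{lem:rematch} is a form of the rematching lemma of~\cite{GHLVV}. With uniform rates, Proposition~\ref{prop:certificate} is the classical argument of Calinescu et al.~\cite{CCPV}. Splitting the value of a bundle into additive shares is also done in~\cite{Bei}. We sample matchings by dependent rounding~\cite{GKPS}. Our sharing rule is a logarithmic counterpart of the fair contention resolution of Feige and Vondr\'ak~\cite{FV}. Finally, we use the round-or-cut method~\cite{CFLP}, which lets us pay $e/(e-1)$ only once.

\section{Preliminaries}

Valuations are monotone, submodular and integer-valued, with $v_i(\emptyset)=0$. They are accessed by value queries. Logarithms are natural, and $\Lambda\ge1$ is an integer with $v_i(\goods)\le e^{\Lambda}$ for all $i$. We write $v_i(j)=v_i(\{j\})$ and $v_i(j\mid S)=v_i(S\cup\{j\})-v_i(S)$. Goods may be left unallocated, since adding them arbitrarily does no harm. Throughout,
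\[
L=\log\frac{e}{e-1}=0.4586\ldots
\]

\begin{example}\label{ex}\rm
Take identical additive agents, $(1-p)n$ goods of huge value, and many tiny goods of total value $pn$. In the optimum, the $pn$ agents without a huge good get value $1$ each. The symmetric fractional solution gives every agent tiny goods of value $p$. If we round the huge goods and keep these shares, we lose a factor close to $p^{-p}$, which can be $e^{1/e}$. For submodular valuations, the standard bound on independent rounding replaces $p$ by $1-e^{-p}$. The loss becomes $(1-e^{-p})^{-p}$, which is $2^{\log2}\approx1.617$ at $p=\log 2$. This number is also the integrality gap that Bei et al.~\cite{Bei} exhibit for weighted agents. To reach $1.582$, we must reallocate small goods in response to the matching.
\end{example}

\paragraph{Matchings.}
A \emph{matching of} $S\subseteq\agents$ is an injection $\sigma:S\to\goods$. Let $\omega(S)$ be the maximum of $\sum_{i\in S}\log v_i(\sigma(i))$ over these matchings. We assume $\omega(\agents)>-\infty$, as otherwise all our benchmarks are zero. Fix an optimal matching $\tau$ of $\agents$, and set
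\[
H=\tau(\agents),\qquad r_i=t_i(\goods\setminus H).
\]

\begin{lemma}\label{lem:rematch}
For every $S\subseteq\agents$, the value $\omega(S)$ is attained by a matching into $H$. Moreover, $\omega(S\cup\{i\})\ge\omega(S)+\log r_i$ for all $i\notin S$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an optimal matching of $S$ that agrees with $\tau$ on as many agents as possible. Suppose $\sigma(i_1)\notin H$. Define $i_{k+1}\in S$ by $\sigma(i_{k+1})=\tau(i_k)$ for as long as such an agent exists. These agents are distinct, because both maps are injective and $\sigma(i_1)\notin H$. Let $P$ be their set. Replacing $\tau$ by $\sigma$ on $P$ gives a matching of $\agents$, so $\sigma$ is no better than $\tau$ on $P$. Replacing $\sigma$ by $\tau$ on $P$ therefore gives an optimal matching of $S$ with more agreements, a contradiction.

For the second claim, match $S$ optimally into $H$ and give $i$ her best good outside $H$.
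\end{proof}

\begin{lemma}[see~\cite{GKPS}]\label{lem:dep}
Let $y\in[0,1]^{\agents\times H}$ have all row and column sums at most $1$, and let $p_i=1-\sum_hy_{ih}$. In polynomial time one can sample a matching $M$ with $\Pr[(i,h)\in M]=y_{ih}$ whose set $U$ of unmatched agents satisfies $\Pr[i,k\in U]\le p_ip_k$ for all $i\ne k$.
\end{lemma}
\begin{proof}
While $y$ is not integral, take a cycle of fractional edges or, if there is none, a maximal path. Alternately add and subtract a random amount of mean zero along it, chosen so that all entries stay in $[0,1]$ and one more edge becomes integral. Only the sums at the two ends of a path change. They stay at most $1$, since an end has no other positive edge. If both ends are agents, the path has even length, so their sums move in opposite directions. Hence each $y_{ih}$ is a martingale and each $p_ip_k$ is a supermartingale.
\end{proof}

\paragraph{Random Bundles.}
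If marginal values are small compared to a guaranteed floor, the logarithm commutes with the expectation up to a small error.

\begin{lemma}\label{lem:conc}
Let $f\ge0$ be monotone and submodular with all marginal values at most $\eta\lambda$, where $\lambda>0$. Let $T$ contain each element independently, and let $\mu=\E f(T)$. Then
\[
\E\log\max\{f(T),\lambda\}\ge\log\max\{\mu,\lambda\}-\eta .
\]
\end{lemma}
\begin{proof}
We may assume $\mu>\lambda$. Let $\Delta_j=f(T)-f(T\setminus\{j\})$. Submodularity gives $\sum_j\Delta_j\le f(T)$. By the Efron--Stein inequality,
$\operatorname{Var}f(T)\le\E\sum_j\Delta_j^2\le\eta\lambda\mu$.
Put $x=\max\{f(T),\lambda\}/\mu$. Then $x\ge\lambda/\mu$, $\E x\ge1$ and $\E(x-1)^2\le\eta\lambda/\mu$. Now take expectations in
$\log x\ge1-1/x=(x-1)-(x-1)^2/x$.
\end{proof}

\section{An Optimal Algorithm against Polarized Allocations}\label{sec:alg}

Fix $\eta\le 1/10$ such that $1/\eta$ is an integer. Algorithm~\ref{alg:main} has two phases. Phase~1 removes $H$ and gives each agent an endowment $E_i$ of at most $\eta^{-2}$ goods. We write $R$ for the goods that remain after this phase, and we set
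\[
X=\goods\setminus R,\qquad\lambda_i=\max\{r_i,v_i(E_i)\}.
\]

Phase~2 works with a linear system in which an agent receives either one good of $H$ or a subset of $R$. The variables are nonnegative and have the following meaning.
\begin{itemize}
\item $y_{ih}$, for $h\in H$ with $v_i(h)>0$, is the probability that $i$ gets the single good $h$.
\item $p_{iV}$ is the probability that $i$ gets a subset of $R$ of value about $V$. Here $V$ ranges over the powers of $1+\eta$ in $[1,v_i(R)]$. We abbreviate $p_i=\sum_Vp_{iV}$.
\item $z_{ij}$, for $j\in R$, is the probability that $i$ gets $j$, and $a_{ij}$ is the expected contribution of $j$ to her value. We abbreviate $a_i(J)=\sum_{j\in J}a_{ij}$.
\end{itemize}
The constraints are
\begin{gather}
p_i+\sum_hy_{ih}=1,\qquad\sum_iy_{ih}\le1,\qquad\sum_iz_{ij}\le1,\label{c1}\\
z_{ij}\le p_i,\qquad a_{ij}\le z_{ij}v_i(j),\qquad a_i(R)\ge\sum_Vp_{iV}V,\label{c2}\\
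a_i(J)\le p_iv_i(S)+\sum_{j\in J}z_{ij}\,v_i(j\mid S)\qquad\text{for all }J,S\subseteq R.\label{c3}
\end{gather}
For $x\ge1$, let $\lg x$ be a fixed nonnegative rational number of short encoding in $[\log x-\eta,\log x]$. The objective is
\[
\Phi=\sum_{i,h}y_{ih}\lg\big(\tfrac43v_i(h)\big)+\sum_{i,V}p_{iV}\lg V .
\]
Let $P_W$ be the polytope defined by \eqref{c1}--\eqref{c3} and $\Phi\ge W$.

We do not separate \eqref{c3} exactly. Instead, procedure \textsc{Round} rounds a candidate point and also tests one random inequality \eqref{c3} for each unmatched agent. For $p_i>0$ it uses
\[
s_i=\frac{3+p_i}{4},\qquad w_i=\frac{s_i}{p_i}.
\]
Given the set $U$ of unmatched agents, define $Z_j$ for $j\in R$, and $D_{ij}$ and $\rho_{ij}$ for $i\in U$ with $z_{ij}>0$, by
\[
Z_j=\sum_{k\in U}w_kz_{kj},\qquad D_{ij}=Z_j-\tfrac12w_iz_{ij},\qquad\rho_{ij}=\frac{w_i}{D_{ij}}.
\]
If $z_{ij}=0$, we put $\rho_{ij}=0$. In that case $a_{ij}=0$ as well.

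\begin{algorithm}[t]
\caption{Algorithm \textsc{PolarizedNSW}\label{alg:main}}
\tcc{Phase 1: Set aside $O(n)$ goods}
Compute $\tau$, $H$ and all $r_i$, and let $R\leftarrow\goods\setminus H$\;
\For{$i\in\agents$}{
$E_i\leftarrow\emptyset$\;
\While{$|E_i|<\eta^{-2}$ and some $j\in R$ has $v_i(j\mid E_i)>\eta r_i$}{move $j$ from $R$ to $E_i$\;}}
\tcc{Phase 2: Round or cut}
\For{each multiple $W$ of $n\eta$ in $[0,n(\Lambda+1)]$}{
Run the ellipsoid method on $P_W$. At each point that satisfies nonnegativity, \eqref{c1}, \eqref{c2} and $\Phi\ge W$, repeat \textsc{Round} until it yields a violated inequality \eqref{c3} or an allocation $A$ with $\sum_i\log v_i(A_i)\ge W-n(L+3\eta)$. In the first case continue with this cut. In the second case record $A$ and go to the next $W$\;}
\KwRet{the best recorded allocation}
\end{algorithm}

\begin{algorithm}[t]
\caption{Procedure \textsc{Round}\label{alg:round}}
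Sample $M$ and $U$ from $y$ as in Lemma~\ref{lem:dep}\;
Independently for each $j\in R$ with $Z_j>0$, give $j$ to one agent of $U$, choosing $i$ with probability $w_iz_{ij}/Z_j$. Let $T_i$ be the set of goods that $i$ receives\;
Let $U'=\{i\in U: v_i(E_i\cup T_i)\ge r_i\}$. Form $A$ by giving $E_i\cup T_i$ to each $i\in U'$ and matching $\agents\setminus U'$ optimally into $H$\;
\For{$i\in U$}{
Draw $t$ from the exponential distribution with rate $p_i$, and let $J=\{j:\rho_{ij}>t\}$\;
Put each $j\in J$ into $S$ independently with probability $1-e^{-z_{ij}(\rho_{ij}-t)}$\;
Test inequality \eqref{c3} for $i$, $J$ and $S$\;}
\KwRet{$A$ and any violated inequality that was found}
\end{algorithm}

\paragraph{Running Time.}
Everything rests on the following statement, which we prove below.

\begin{proposition}\label{prop:trial}
Suppose a nonnegative point satisfies \eqref{c1}, \eqref{c2} and $\Phi\ge W$. With probability at least $\eta/\max\{m,\Lambda\}$, one call of \textsc{Round} finds a violated inequality \eqref{c3} or an allocation $A$ with $\sum_i\log v_i(A_i)\ge W-n(L+3\eta)$.
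\end{proposition}

The polytope $P_W$ has polynomially many variables, and each of its inequalities has polynomial encoding length. Given a separation oracle, the ellipsoid method finds a point of such a polytope, or proves that it is empty, with polynomially many oracle calls~\cite[Section~6.4]{GLS}. All our cuts are valid. By Proposition~\ref{prop:trial}, each call takes expected polynomial time. At a point of $P_W$ no cut exists, so there \textsc{Round} is repeated until it yields an allocation. Hence the expected running time is polynomial, and \emph{an allocation is recorded for every $W$ with $P_W\ne\emptyset$.}

Finite precision suffices. The tests need only be sampled up to total variation distance $\eta/(2m)$. This is easy, because $z_{ij}\le p_i$ makes the inclusion probabilities $1$-Lipschitz in the standard exponential variable $p_it$. The comparison with $W-n(L+3\eta)$ may err towards acceptance by $n\eta$. Thus every allocation recorded for $W$ satisfies
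\begin{equation}\label{eq:accept}
\sum_i\log v_i(A_i)\ge W-n(L+4\eta).
\end{equation}

\paragraph{Optimality.}
We now state the guarantee against an arbitrary allocation.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$ there are $\delta=\Theta(\eps^3/\log(1/\eps))$ and a randomized algorithm with the following properties. It uses value queries and runs in expected time polynomial in $n$, $m$, $\Lambda$ and $1/\eps$. Its output $A$ always satisfies, for every allocation $O$,
\[
\NSW(A)\ge\Big(1-\frac1e-\eps\Big)\Big(\prod_ib_i\Big)^{1/n},\qquad
b_i=\begin{cases}v_i(O_i)&\text{if $O_i$ is $\delta$-robust for $i$,}\\ \frac43t_i(O_i)&\text{otherwise.}\end{cases}
\]
In particular, $\NSW(A)\ge(1-1/e-\eps)\,\NSW(O)$ if $O$ is $\delta$-polarized.
\end{theorem}

A bundle that is not $\delta$-robust has $t_i(O_i)>\delta v_i(O_i)$. So if $\gamma n$ bundles of $O$ are neither peaked nor robust, the last guarantee drops by a factor of at most $\delta^{-\gamma}$.

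We first show that Phase~1 makes all remaining goods small and costs the benchmark little.

\begin{lemma}\label{lem:small}
We have $|X|\le2n/\eta^2$, and $v_i(j\mid E_i)\le\eta\lambda_i$ for all $i\in\agents$ and $j\in R$.
\end{lemma}
\begin{proof}
The first claim is clear. If $|E_i|<\eta^{-2}$, the stopping rule gives $v_i(j\mid E_i)\le\eta r_i$. Otherwise $v_i(E_i)\ge r_i/\eta$, so $v_i(j\mid E_i)\le r_i\le\eta v_i(E_i)$.
\end{proof}

\begin{lemma}\label{lem:benchmark}
Let $\delta\le1/e$ satisfy $\delta\log(1/\delta)\le\eta^3/4$, and let $O$ be an allocation with all $b_i>0$. Then \eqref{c1}--\eqref{c3} has a solution with $\Phi\ge\sum_i\log b_i-3n\eta$.
\end{lemma}
\begin{proof}
Call $i$ a \emph{bundle agent} if $O_i$ is $\delta$-robust and $B_i=O_i\setminus X$ has value at least $v_i(O_i)/2$. Let $N_1$ be the set of the other agents. Put $b_i'=v_i(B_i)$ for bundle agents and $b_i'=\frac43t_i(O_i)$ for $i\in N_1$. With $h_i=|O_i\cap X|$, we claim that
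\begin{equation}\label{eq:removal}
\log(b_i/b_i')\le2h_i\,\delta\log(1/\delta).
\end{equation}
If $O_i$ is not robust, the left side is zero. For a bundle agent it is at most $2\delta h_i$: this follows from robustness when $\delta h_i\le1/2$, and from $\log 2<1$ otherwise. In the remaining case, $O_i$ is robust and loses more than half of its value. Then $2h_i>1/\delta$ by robustness, and $v_i(O_i)\le2h_it_i(O_i)$ by subadditivity. The left side is at most $\log(2h_i)$, and \eqref{eq:removal} follows since $(\log x)/x$ decreases for $x\ge e$. Summing \eqref{eq:removal} and using Lemma~\ref{lem:small} gives
\[
\sum_i\log b_i'\ge\sum_i\log b_i-n\eta.
\]

The best goods of the bundles $O_i$ with $i\in N_1$ form a matching. By Lemma~\ref{lem:rematch}, some matching of $N_1$ into $H$ is at least as good. Let $y$ be its indicator vector. For a bundle agent, set $p_{iV}=1$ for the largest power $V\le v_i(B_i)$, and let $z_i$ be the indicator vector of $B_i$. Order $B_i$ arbitrarily, and let $a_{ij}$ be the marginal value of $j\in B_i$ given its predecessors. All other variables are zero. Constraints \eqref{c1} and \eqref{c2} hold. Constraint \eqref{c3} holds because, for a bundle agent, submodularity and monotonicity give
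\[
a_i(J)\le v_i(B_i\cap J)\le v_i(S)+\sum_{j\in B_i\cap J}v_i(j\mid S).
\]
Rounding to $V$ and replacing $\log$ by $\lg$ cost at most $2\eta$ per agent.
\end{proof}

From now on, fix a point as in Proposition~\ref{prop:trial}. For $p_i>0$ let $\bar V_i=a_i(R)/p_i$. By \eqref{c2} and concavity,
\begin{equation}\label{eq:vbar}
1\le\bar V_i\le mr_i\le m\lambda_i,\qquad\sum_Vp_{iV}\log V\le p_i\log\bar V_i .
\end{equation}
Given $M$, define for each $i\in U$
\[
C_i=\sum_{j\in R}\frac{a_{ij}}{p_i}\big(1-e^{-p_i\rho_{ij}}\big).
\]
The next proposition shows that this separable quantity bounds the submodular value of $T_i$, however uneven the rates $\rho_{ij}$ are. The idea is to start sampling the goods with larger $\rho_{ij}$ earlier, so that all goods finish at the same time.

\begin{proposition}\label{prop:certificate}
Condition on $M$, and let $i\in U$. Let $\gamma_i$ be the probability that the test for $i$ finds a violated inequality. Then $\E\,v_i(T_i)\ge C_i-\gamma_i\bar V_i$.
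\end{proposition}
\begin{proof}
We drop the index $i$ from $v$, $p$, $w$, $z$, $a$ and $\rho$. For $t\ge0$, let $J_t=\{j:\rho_j>t\}$. Let $S_t$ contain each $j\in J_t$ independently with probability $\pi_j(t)=1-e^{-z_j(\rho_j-t)}$, and put $\varphi(t)=\E\,v(S_t)$.

For $z_j>0$ and $x=z_j\rho_j$ we have
\[
\pi_j(0)=1-e^{-x}\le\frac{2x}{2+x}=\frac{wz_j}{Z_j}.
\]
The set $T_i$ contains $j$ independently with the probability on the right. Hence $\E\,v(T_i)\ge\varphi(0)$.

The function $\varphi$ is continuous, piecewise smooth, and zero for $t\ge\max_j\rho_j$. It is multilinear in the $\pi_j$, and $\pi_j'=-z_j(1-\pi_j)$ for $j\in J_t$. Therefore, for all but finitely many $t$,
\[
-\varphi'(t)=\sum_{j\in J_t}z_j\,\E\,v(j\mid S_t).
\]
Integrating the derivative of $e^{-pt}\varphi(t)$ gives
\[
\varphi(0)=\int_0^\infty e^{-pt}\big(p\varphi(t)-\varphi'(t)\big)\,dt
=\frac1p\,\E\Big[p\,v(S)+\sum_{j\in J}z_j\,v(j\mid S)\Big],
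\]
where $(J,S)$ is the random pair in the test. The bracket is at least $a(J)$ when \eqref{c3} holds. It is always nonnegative, and hence at least $a(J)-a(R)$. Thus $p\,\varphi(0)\ge\E\,a(J)-\gamma_i\,a(R)$. Finally, $\Pr[j\in J]=1-e^{-p\rho_j}$, so $\E\,a(J)=pC_i$.
\end{proof}

Let $g(x)=-\log(1-e^{-1/x})$ for $x>0$, and $g(0)=0$. Since $p_i\rho_{ij}=s_i/D_{ij}$, concavity of the logarithm gives
\begin{equation}\label{eq:jensen}
\log C_i\ge\log\bar V_i-\sum_{j:\,z_{ij}>0}\frac{a_{ij}}{a_i(R)}\;g\Big(\frac{D_{ij}}{s_i}\Big).
\end{equation}
So it remains to study one good at a time. We have $g(1)=L$. Put
\[
\alpha=g'(1)=\frac1{e-1}=0.5819\ldots,\qquad\beta=\alpha-L=0.1233\ldots
\]
Define the convex function $\bar g(x)=\max\{Lx,\ \alpha x-\beta\}$. It equals $Lx$ for $x\le1$ and $\alpha x-\beta$ for $x\ge1$.

\begin{lemma}\label{lem:g}
For all $x\ge0$ we have $g(x)\le\bar g(x)$.
\end{lemma}
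\begin{proof}
With $u=1/x$ we have $g'(x)=u^2/(e^u-1)$. The derivative of this expression in $u$ has the sign of $2(1-e^{-u})-u$. That function is concave, zero at $0$, positive at $1$, and eventually negative. Hence there is $x^*\in(0,1)$ such that $g$ is convex on $[0,x^*]$ and concave on $[x^*,\infty)$.

On $[x^*,\infty)$, $g$ lies below its tangent $\alpha x-\beta$ at $1$. In particular $g(x^*)\le\alpha x^*-\beta\le Lx^*$. As $g(0)=0$, convexity gives $g(x)\le Lx$ on $[0,x^*]$.
\end{proof}

\begin{proposition}\label{prop:share}
For all $i$ and $j$ with $z_{ij}>0$,
\[
p_i\;\E\Big[g\Big(\frac{D_{ij}}{s_i}\Big)\Bigm|i\in U\Big]+(1-p_i)\log\frac43\;\le\;L .
\]
\end{proposition}
\begin{proof}
Write $p=p_i$, $s=s_i$ and $z=z_{ij}$. For $i\in U$,
\[
\frac{D_{ij}}{s}=z\cdot\frac1{2p}+\sum_{k\in U\setminus\{i\}}z_{kj}\cdot\frac{w_k}{s}.
\]
The coefficients $z$ and $z_{kj}$ sum to at most $1$, and $\bar g$ is convex with $\bar g(0)=0$. Lemma~\ref{lem:g} therefore gives
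\[
g\Big(\frac{D_{ij}}{s}\Big)\le z\,\bar g\Big(\frac1{2p}\Big)+\sum_{k\in U\setminus\{i\}}z_{kj}\,\bar g\Big(\frac{w_k}{s}\Big).
\]
By Lemma~\ref{lem:dep}, $\Pr[k\in U\mid i\in U]\le p_k$. Let $Q=\alpha/s-\beta\ge L$. For $p_k>0$ we have $w_k/s\ge1$. Since also $\alpha/4>\beta$,
\[
p_k\,\bar g\Big(\frac{w_k}{s}\Big)=\frac{\alpha s_k}{s}-\beta p_k=Q-(1-p_k)\Big(\frac{\alpha}{4s}-\beta\Big)\le Q .
\]
Thus the conditional expectation in the statement is at most
\begin{equation}\label{eq:mix}
z\,\bar g\Big(\frac1{2p}\Big)+(1-z)\,Q .
\end{equation}

The function $p/s=4p/(3+p)$ is concave, so it lies below its tangent $1-\frac34(1-p)$ at $p=1$. Hence
\begin{equation}\label{eq:Q}
pQ\le L-\Big(\frac{3\alpha}4-\beta\Big)(1-p)\le L-(1-p)\log\frac43,
\end{equation}
because $3\alpha/4-\beta>0.313$ and $\log\frac43<0.288$.

If $p\ge1/2$, then $\bar g(1/(2p))\le L\le Q$. So \eqref{eq:mix} is at most $Q$, and \eqref{eq:Q} finishes the proof.

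Now let $p<1/2$. Expression \eqref{eq:mix} is linear in $z\in[0,p]$, and \eqref{eq:Q} covers $z=0$. At $z=p$ it equals
\[
\frac\alpha2-\beta+\frac{\alpha(1-p)}{s}\le0.168+0.776\,(1-p),
\]
where we used $s\ge3/4$. The left side of the proposition is then at most
\[
0.168\,p+0.776\,p(1-p)+0.288\,(1-p)=0.288+0.656\,p-0.776\,p^2<0.43<L .\qedhere
\]
\end{proof}

We can now analyze one call of \textsc{Round}.

\begin{proof}[Proof of Proposition~\ref{prop:trial}]
Let $Y=\sum_i\log v_i(A_i)$. We apply the second part of Lemma~\ref{lem:rematch} once for each agent of $U\setminus U'$. Since $v_i(E_i\cup T_i)\ge v_i(E_i)$, we obtain
\[
Y\ge\sum_{(i,h)\in M}\log v_i(h)+\sum_{i\in U}\log\max\{v_i(E_i\cup T_i),\lambda_i\}.
\]
Every $i\in U$ has $p_i>0$, and hence $\lambda_i\ge r_i\ge1$. So $0\le Y\le n\Lambda$.

Condition on $M$. For $i\in U$ let $\mu_i=\E\,v_i(E_i\cup T_i)$. Proposition~\ref{prop:certificate} and \eqref{eq:vbar} give $C_i\le(1+m\gamma_i)\max\{\mu_i,\lambda_i\}$. By Lemma~\ref{lem:small}, we may apply Lemma~\ref{lem:conc} to $f(T)=v_i(E_i\cup T)$. This yields
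\[
\E\big[\log\max\{v_i(E_i\cup T_i),\lambda_i\}\bigm|M\big]\ge\log C_i-m\gamma_i-\eta .
\]

Next we average over $M$. By \eqref{eq:jensen}, Proposition~\ref{prop:share} and \eqref{eq:vbar},
\begin{align}
\E\Big[\sum_{(i,h)\in M}\log v_i(h)+\sum_{i\in U}\log C_i\Big]
&\ge\sum_{i,h}y_{ih}\log v_i(h)+\sum_{i,V}p_{iV}\log V-\sum_i\Big(L-(1-p_i)\log\frac43\Big)\notag\\
&\ge\Phi-nL.\label{eq:avg}
\end{align}
Agents with $p_i=0$ cause no problem here, because $\log\frac43<L$.

Let $\gamma$ be the probability that the call finds a violated inequality. We have shown
\[
\E Y\ge W-n(L+\eta)-nm\gamma .
\]
If $\gamma\ge\eta/m$, we are done. Otherwise $\E Y\ge W-n(L+2\eta)$. As $0\le Y\le n\Lambda$, the event $Y\ge W-n(L+3\eta)$ then has probability at least $\eta/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta=1/\lceil8/\eps\rceil$, and take $\delta$ as large as Lemma~\ref{lem:benchmark} allows. The running time was bounded above. We may assume that all $b_i$ are positive. Since $0\le\Phi\le n(\Lambda+1)$ on every solution, Lemma~\ref{lem:benchmark} shows that the algorithm tries some $W\ge\sum_i\log b_i-4n\eta$ with $P_W\ne\emptyset$. By \eqref{eq:accept}, its output satisfies
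\[
\sum_i\log v_i(A_i)\ge\sum_i\log b_i-n(L+8\eta).
\]
Finally, $e^{-L-8\eta}\ge(1-1/e)(1-\eps)\ge 1-1/e-\eps$. For a polarized allocation, $b_i\ge v_i(O_i)$ holds for all $i$.
\end{proof}

\section{Additive Valuations}

For additive valuations, a bundle $S$ is $\delta$-robust exactly when $t_i(S)\le\delta v_i(S)$. Here the released capacity can be passed on in full.

\begin{theorem}\label{thm:add}
There are a constant $\delta>0$ and a randomized algorithm with expected polynomial running time such that the following holds for additive valuations. The output $A$ satisfies $\NSW(A)\ge\NSW(O)/1.23$ for every allocation $O$ in which each bundle is a single good or is $\delta$-robust.
\end{theorem}
\begin{proof}
We change Algorithm~\ref{alg:main} as follows. We delete the factor $\frac43$ from $\Phi$, and also from $b_i$ and $b_i'$. We drop \eqref{c3} and the tests, use $w_i=1/p_i$, and replace $L$ by $L'=0.2047$. Lemmas~\ref{lem:small} and~\ref{lem:benchmark} keep their proofs.

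By additivity and \eqref{c2}, for $i\in U$,
\[
\E[v_i(T_i)\mid M]\ge C_i:=\sum_{j:\,z_{ij}>0}\frac{a_{ij}}{p_iZ_j}.
\]
This replaces Proposition~\ref{prop:certificate}, with $\gamma_i=0$. By Lemma~\ref{lem:dep} and $z_{ij}\le p_i$,
\[
\E[Z_j\mid i\in U]\le\frac{z_{ij}}{p_i}+1-z_{ij}\le2-p_i .
\]
Two applications of Jensen's inequality give $\E[\log C_i\mid i\in U]\ge\log\bar V_i-\log(2-p_i)$. Bounding the logarithm by its tangent at $3/2$, we get for all $p\in[0,1]$
\[
p\log(2-p)\le p\Big(\log\frac32+\frac13-\frac{2p}3\Big)\le\frac38\Big(\log\frac32+\frac13\Big)^2<L'.
\]
So the left side of \eqref{eq:avg} is at least $\Phi-nL'$, and the rest of the analysis is unchanged. For $\eta=1/4000$ the factor is $e^{L'+8\eta}<1.23$.
\end{proof}

\section{\textsf{NP}-Hardness against Robust Allocations}

The known lower bound persists for our benchmark, so Theorem~\ref{thm:main} is tight.

\begin{theorem}\label{thm:hard}
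Fix $\eps,\delta>0$. Unless $\mathsf{NP}=\mathsf{RP}$, no randomized polynomial-time algorithm for submodular valuations guarantees $\NSW(A)\ge(1-1/e+\eps)\,\NSW(O)$ for all allocations $O$ that consist of $\delta$-robust bundles.
\end{theorem}

We start from the reduction of Khot et al.~\cite{KLMM}, in the form used by Garg, Kulkarni and Kulkarni~\cite{GKK}. It produces monotone submodular valuations that can be evaluated in polynomial time, together with a number $V>0$. It is \textsf{NP}-hard to distinguish the case in which some allocation gives every agent value $V$ from the case in which every allocation has total value at most $(1-1/e+\eps/2)\,nV$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Transformation.} Take $c=\lceil1/\delta\rceil$ disjoint copies of the goods. An agent values a bundle by the sum of her values for its parts in the $c$ copies. These valuations are again monotone and submodular.

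\emph{Completeness.} In the first case, use the good allocation in every copy. Each bundle has value $cV$, and each of its goods has value at most $V\le\delta cV$. So all bundles are $\delta$-robust, and the algorithm must reach $(1-1/e+\eps)\,cV$.

\emph{Soundness.} In the second case, the AM-GM inequality bounds the NSW of every allocation by $(1-1/e+\eps/2)\,cV$. Evaluating the output therefore distinguishes the two cases.
\end{proof}

\end{document}
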